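\documentclass{amsart}

\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[$n$-colored knot diagram with $\lfloor\log_2 n\rfloor+2$ colors]
{$n$-colored knot diagram with $\lfloor\log_2 n\rfloor+2$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every odd $n\geq 3$, we show that an effectively $n$-colored diagram of a knot or link can be deformed into one whose colors are exactly $0$ and $\lceil n/2^j\rceil$ $(j\geq 1)$. Consequently, for every odd prime $p$, the minimum number of colors of every $p$-colorable knot is $\lfloor\log_2 p\rfloor+2$. This was known for $p\leq 19$. The same formula holds for ribbon $2$-knots.
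\end{abstract}


\section{Introduction}\label{sec1}

An $r$-coloring of a link diagram $D$, in the sense of Fox \cite{Fox}, is a map
$$C:\{\mbox{arcs of $D$}\}\rightarrow\Z/r\Z$$
such that $a+b=2c$ at each crossing, where $c$ is the color of the over-arc and $a,b$ are those of the under-arcs. Harary and Kauffman \cite{HK} considered the least value ${\rm C}_r(L)$ of $\#{\rm Im}(C)$ over all non-constant $r$-colorings of all diagrams of a link $L$. An $r$-coloring is {\it effective} if it remains non-constant modulo each prime factor of $r$. The least value over effective colorings is written ${\rm C}^*_r(L)$. The two numbers agree when $r$ is prime.

Nakamura, Nakanishi, and Satoh \cite{NNS} proved that
$${\rm C}_p(K)\geq\lfloor\log_2p\rfloor+2$$
for an odd prime $p$ and a $p$-colorable knot $K$. Ichihara and Matsudo \cite{IM} extended the bound to effective colorings of links with non-zero determinant. Whether equality always holds for knots has been an open question; see \cite{AEL}. It is obvious for $p=3$, and it has been established one prime at a time for $p=5$ \cite{Sat2}, $7$ \cite{Osh}, $11$ \cite{NNS2}, $13$ \cite{BL,EK}, $17$ \cite{AEL}, and $19$ \cite{HZ}. For an arbitrary odd modulus, it is known for torus knots \cite{HNNS} and $2$-bridge knots \cite{NNSS}.

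We settle the question for all knots and all odd moduli. For an odd integer $n\geq 3$, put
$$S_n=\{0\}\cup\{\lceil n/2^j\rceil\mid j\geq 1\}\subset\Z/n\Z.$$
This set has $\lfloor\log_2n\rfloor+2$ elements. For example, $S_{11}=\{0,1,2,3,6\}$ and $S_{23}=\{0,1,2,3,6,12\}$.

\begin{theorem}\label{thm11}
Let $n\geq 3$ be odd, and let $S$ be $S_n$ or, more generally, any admissible subset of $\Z/n\Z$ in the sense of {\rm Definition~\ref{def21}}. Then every effectively $n$-colored link diagram can be deformed by Reidemeister moves into an $n$-colored diagram $(D,C)$ with ${\rm Im}(C)=S$.
\end{theorem}

Both of the five-element sets treated in \cite{NNS2} are affine images of admissible sets, so the main theorem of that paper is a special case (Corollary~\ref{cor52}).

\begin{corollary}\label{cor12}
Let $L$ be a knot, or a link with $\det L\neq 0$.
\begin{itemize}
\item[{\rm (i)}]
If $n\geq 3$ is odd and $L$ is effectively $n$-colorable, then ${\rm C}^*_n(L)=\lfloor\log_2n\rfloor+2$. In particular, ${\rm C}_p(K)=\lfloor\log_2p\rfloor+2$ for every odd prime $p$ and every $p$-colorable knot $K$.
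\item[{\rm (ii)}]
If $r\geq 2$ and the least prime dividing both $r$ and $\det L$ is an odd prime $p$, then ${\rm C}_r(L)=\lfloor\log_2p\rfloor+2$.
\end{itemize}
\end{corollary}

Lopes and Matias \cite{LM} conjectured that, for $\det L\neq0$, the number ${\rm C}_r(L)$ depends only on the least common prime factor of $r$ and $\det L$, and is a non-decreasing function of it. The value for the prime $2$ is $2$ \cite{LM}, so part (ii) proves their conjecture.

Several ingredients of the proof come from earlier work. Pulling an arc over a diagram in order to remove a color is the basic tool of \cite{NNS2,Osh,Sat2}. Saving colors by repeated halving goes back to Kauffman and Lopes \cite{KL}. Section~\ref{sec4} is a relative form, proved here directly, of the theorem of Matsudo \cite{Mat} and Zhang, Jin, and Deng \cite{ZJD} that four colors suffice for $\Z$-colorings. The new point is to lift the coloring to $\Z$ outside finitely many disks, and to arrange that everything depending on $n$ takes place inside these disks.

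Section~\ref{sec2} introduces admissible sets, finger moves, and these disks, which we call boxes. The proof of Theorem~\ref{thm11} occupies Sections~\ref{sec3}--\ref{sec5} and proceeds as in the table below. Section~\ref{sec6} shows that, in contrast to the case $p=11$, a set of the minimum size with connected palette graph need not work for all knots. Section~\ref{sec7} extends the result to ribbon $2$-knots.

\begin{center}
\medskip
\begin{tabular}{c|c|c}
after & inside the boxes & outside the boxes\\ \hline
Section~\ref{sec3} & $S$ & arbitrary integers\\
Section~\ref{sec4} & $S$ & $\{-1,0,1,2\}$\\
Section~\ref{sec5} & $S$ & $\{0,1,2,\frac{n+1}{2}\}\subset S$
\end{tabular}
\medskip
\end{center}


\section{Preliminaries}\label{sec2}

From now on $n\geq 3$ is odd, and $\half$ stands for the residue of $\frac{n+1}{2}$ in $\Z/n\Z$. We write
$$\rho_c(x)=2c-x$$
for the reflection about $c$, both in $\Z$ and in $\Z/n\Z$.

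\begin{definition}\label{def21}
A {\it chain} is a sequence of distinct integers $c_0=0$, $c_1=1$, $c_2,\dots,c_m$ such that each $c_i$ with $i\geq 2$ equals $2c_j-c_l$ for some $j,l<i$. A subset $S\subset\Z/n\Z$ is {\it admissible} if
\begin{itemize}
\item[(i)] $S$ is the set of residues of a chain having $n$ as one of its terms, and
\item[(ii)] $S$ contains $2$ and $\half$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem22}
The set $S_n$ is admissible, and $\#S_n=\lfloor\log_2n\rfloor+2$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\log_2n\rfloor+1$, so that $2^{k-1}<n<2^k$. Put $c_0=0$ and $c_i=\lceil n/2^{k+1-i}\rceil$ for $1\leq i\leq k+1$. Then $c_1=1$, $c_2=2$, $c_k=\frac{n+1}{2}$, and $c_{k+1}=n$. Since $c_i=\lceil c_{i+1}/2\rceil$ for $i\geq1$, the term $c_{i+1}$ is $2c_i-c_0$ or $2c_i-c_1$. Thus we have a strictly increasing chain, and its residues form $S_n=\{c_0,\dots,c_k\}$.
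\end{proof}

The next lemma is the lower bound of \cite{IM,NNS}. We include a proof that covers all the cases we need.

\begin{lemma}\label{lem23}
Consider an $r$-coloring with $k$ colors of a diagram of a virtual knot, a $2$-knot, or a link $L$ with $\det L\neq0$. Let $d$ be the order of the subgroup of $\Z/r\Z$ generated by the differences of the colors. Then $d\leq 2^{k-1}$. In the case of the link, $d$ also divides $\det L$.
\end{lemma}

\begin{proof}
Fix a color $s_0$. Let $M$ be the abelian group with a generator $x_s$ for each color $s$, and with the relations $x_{s_0}=0$ and $x_a+x_b=2x_c$ for the triples of colors at the crossings or double curves. The homomorphism $x_s\mapsto s-s_0$ maps $M$ onto a group of order $d$.

The group $M$ is finite. For the link, it is a quotient of the group presented by the coloring matrix with one generator set to zero, and that group has order $\det L$. For a virtual knot or a $2$-knot, connectedness shows that all the $x_s$ are equal modulo $2M$, so that $M=2M$.

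Hence some $k-1$ of the relations form a non-singular matrix $A$ in the $k-1$ generators other than $x_{s_0}$, and $\#M\leq|\det A|$. Write each row as $(x_a-x_c)+(x_b-x_c)$ and expand $\det A$ by multilinearity. We get $2^{k-1}$ minors of incidence matrices of directed graphs, each of which is $0$ or $\pm1$. Therefore $d\leq 2^{k-1}$.
\end{proof}

We draw diagrams on a closed connected oriented surface $F$. For classical links $F$ is the sphere; other surfaces are needed only for virtual links and in Section~\ref{sec7}.

\begin{definition}\label{def24}
Let $\alpha$ be a segment of a colored diagram $D$ which is nowhere an under-strand and whose endpoints are not crossings. Let $E\subset F$ be an embedded disk whose boundary is the union of $\alpha$ and another segment $\alpha'$, where the interior of $\alpha'$ is transverse to $D$ and misses the crossings. The {\it finger move} along $E$ with {\it base} $\alpha$ replaces $\alpha$ by $\alpha'$, which is made the over-strand at all its crossings.
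\end{definition}

\begin{lemma}\label{lem25}
A finger move is a composition of Reidemeister moves. If the base has color $c$, then $\alpha'$ receives the color $c$, each color $x$ in the interior of $E$ becomes $\rho_c(x)$, and the colors outside $E$ do not change.
\end{lemma}

\begin{proof}
Lift $\alpha$ above the rest of the link and slide it across $E$. It sweeps once over each point in the interior of $E$, and over no point outside $E$. Each time it sweeps over a piece of the diagram, the color of that piece is reflected about $c$.
\end{proof}

\begin{definition}\label{def26}
A {\it boxed diagram} is an $n$-colored diagram $(D,C)$ with the following data.
\begin{itemize}
\item[(i)]
Finitely many disjoint disks in $F$, called {\it boxes}, whose boundaries are transverse to $D$ and miss the crossings. The complement of their interiors is denoted by $X$. The pieces obtained by cutting $D\cap X$ at all crossings are called {\it edges}.
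\item[(ii)]
An integer for each edge, called its {\it label}, which is congruent to the color modulo $n$. At each crossing in $X$, the two edges of the over-strand have a common label $c$, called the {\it over-label}, and the labels $a,b$ of the other two edges satisfy $a+b=2c$ in $\Z$.
\end{itemize}
A point of $D$ on the boundary of a box is an {\it end} of the box. It carries the label of the edge that contains it.
\end{definition}

Note that $X$ is connected. Suppose that a finger move has its base on a strand labeled $c$, and that $\partial E$ misses the boxes. Then the result is again a boxed diagram: we label $\alpha'$ by $c$ and apply $\rho_c$ to all labels and colors in the interior of $E$.

Let $Z$ be a box, a crossing in $X$, or an interior point of an edge. Suppose that the label $c$ occurs. Choose an embedded path in $X$ from an edge labeled $c$ to $Z$, transverse to $D$ and avoiding all other boxes and crossings. Let $E$ be a thin disk around the path and $Z$, based on that edge. We refer to the finger move along $E$ as {\it covering $Z$ with $c$}. It applies $\rho_c$ near $Z$, leaves the other boxes and crossings as they were, and creates only crossings with over-label $c$. Every edge has points outside $E$, so each label that occurred before still occurs. The same operation makes sense for a colored diagram without boxes, with colors in place of labels.

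\begin{lemma}\label{lem27}
By covering points, we can achieve the following.
\begin{itemize}
\item[{\rm (i)}]
In an effectively $n$-colored diagram, every element of $\Z/n\Z$ can be made to occur as a color.
\item[{\rm (ii)}]
In a boxed diagram in which the labels $0$ and $1$ occur, any given integer can be made to occur as a label.
\end{itemize}
\end{lemma}

\begin{proof}
If $a$ and $c$ occur, covering a point of color or label $a$ with $c$ produces $2c-a$. Starting from two integers $a$ and $a+d$, such reflections produce every element of $a+d\Z$. This gives (ii).

For (i), continue until the set of colors is closed under reflections, and let $Y\subset\Z$ be its preimage. Take $a,a+d\in Y$ with $d>0$ minimal. Then $Y\supset a+d\Z$, and minimality gives $Y=a+d\Z$. Since $Y$ is invariant under adding $n$, the integer $d$ divides $n$. Effectiveness forces $d=1$.
\end{proof}


\section{Proof of Theorem~\ref{thm11}--Part I}\label{sec3}

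In Sections~\ref{sec3}--\ref{sec5}, we fix an admissible set $S$, a chain $c_0,\dots,c_m$ for it as in Definition~\ref{def21}, and an effectively $n$-colored link diagram.

\begin{lemma}\label{lem31}
The diagram can be deformed into a boxed diagram such that
\begin{itemize}
\item[{\rm (i)}]
the labels $0$ and $1$ occur, and every component of the link meets a box,
\item[{\rm (ii)}]
each box meets $D$ in a single segment without crossings, and its two ends are labeled either $0,n$ or $c_i,c_i$ for some $i$, and
\item[{\rm (iii)}]
for each $i$, there is a box whose ends are labeled $c_i,c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem27}(i), we can start from a diagram in which the colors $0$ and $1$ occur. At each crossing, choose integers $a$ and $c$ representing the colors of one under-arc and of the over-arc. Label the four short segments at the crossing by $a$, $c$, $2c-a$, and $c$.

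On a segment joining two consecutive crossings, the labels near the two endpoints are congruent modulo $n$. Connect them by a finite sequence of integers in which neighbors differ by $\pm n$. Put these labels on the segment in order, with a small box between each two neighbors. On a component without crossings, use a sequence that returns to its initial term. By taking the sequences long enough, we obtain (i).

The ends of each box are now labeled $u$ and $u+n$ for some $u\in\Z$. One of these two integers is even. Since $\rho_1\rho_0(x)=x+2$, a composition of the maps $\rho_0$ and $\rho_1$ takes the even one to $0$, and hence the other one to $\pm n$. After applying $\rho_0$ if necessary, the pair is $0,n$. We realize this composition by covering the box repeatedly with $0$ and $1$, and we do so for each box in turn.

Finally, use Lemma~\ref{lem27}(ii) to produce an edge labeled $c_i$ for each $i$, and place a small box around an interior point of that edge.
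\end{proof}

\begin{lemma}\label{lem32}
The diagram can be deformed into a boxed diagram such that
\begin{itemize}
\item[{\rm (i)}]
the labels $0$ and $1$ occur, and every component of the link meets a box,
\item[{\rm (ii)}]
the set of colors appearing in the boxes is exactly $S$,
\item[{\rm (iii)}]
for each box $B$, the graph $D\cap B$ is a tree, and
\item[{\rm (iv)}]
every end of every box is labeled $0$ or $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The diagram of Lemma~\ref{lem31} satisfies (i)--(iii). Since $n$ is a term of the chain, the label of every end is a term of the chain. We enlarge the boxes while keeping these properties.

Suppose that an end $q$ of a box $B$ is labeled $c_i$ with $i\geq 2$. Write $c_i=2c_j-c_l$ with $j,l<i$. By Lemma~\ref{lem27}(ii), we can make the label $c_j$ occur without touching the boxes. Cover with $c_j$ a point of the edge issuing from $q$. Here we choose the finger so that it meets the segment between $q$ and this point only near the point.

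The strand leaving $B$ at $q$ now passes under the finger at its first crossing $z$. There its label changes from $c_i$ to $2c_j-c_i=c_l$. Add to $B$ a thin neighborhood of the segment from $q$ to $z$. The new box is a disk, it meets $D$ in a tree, and its colors belong to $S$. The end $q$ has been replaced by three ends labeled $c_j$, $c_l$, and $c_j$.

Give an end labeled $c_i$ the weight $4^i$. The total weight decreases at each step, so after finitely many steps (iv) holds.
\end{proof}


\section{Proof of Theorem~\ref{thm11}--Part II}\label{sec4}

All the moves in this section take place in $X$. Define the {\it height} of an integer $x$ to be its distance from $\{0,1\}$:
$$h(x)=\left\{\begin{array}{rl} x-1 & (x\geq 1),\\ -x & (x\leq 0).\end{array}\right.$$
The height of an edge is that of its label. From $\rho_0(x)=-x$ and $\rho_1(x)=2-x$, we see the following.
\begin{itemize}
\item[(H1)]
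If $h(x)>0$, then one of $\rho_0(x)$ and $\rho_1(x)$ has height $h(x)-1$, and the other has height $h(x)+1$.
\item[(H2)]
If $h(x)=0$, then both $\rho_0(x)$ and $\rho_1(x)$ have height at most $1$.
\end{itemize}

\begin{lemma}\label{lem41}
The diagram can be deformed into a boxed diagram such that
\begin{itemize}
\item[{\rm (i)}] the conditions of {\rm Lemma~\ref{lem32}} hold, and
\item[{\rm (ii)}] every crossing in $X$ has over-label $0$ or $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from the diagram of Lemma~\ref{lem32}. Suppose that a crossing in $X$ has an over-label of positive height. By (H1), covering this crossing with a suitable one of $0$ and $1$ lowers that height. The new crossings have over-label $0$ or $1$, and no other crossing or box is affected. Hence the sum of the heights of all over-labels decreases, and we repeat until it is zero.
\end{proof}

In such a diagram, an edge of positive height neither touches a box nor belongs to the over-strand of a crossing. Thus it is an under-strand at both of its endpoints.

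\begin{lemma}\label{lem42}
The diagram can be deformed into a boxed diagram such that
\begin{itemize}
\item[{\rm (i)}] the conditions of {\rm Lemma~\ref{lem41}} hold, and
\item[{\rm (ii)}] every label belongs to $\{-1,0,1,2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from the diagram of Lemma~\ref{lem41}. We use induction on the number of edges of height at least $2$. Suppose that there is such an edge. Let $e$ be an edge of maximal height $H\geq 2$, with label $u$ and endpoints $z_0$ and $z_1$. By (H1) and the maximality of $H$, the crossings $z_0$ and $z_1$ have the same over-label $\varepsilon\in\{0,1\}$. The two edges adjacent to $e$ along the link are labeled $\rho_\varepsilon(u)$ and have height $H-1>0$.

Walk along the link from $z_0$ through $e$, and stop just after entering an edge of height $0$ for the first time. This does happen, because the component meets a box, and the ends of the box have height $0$. We pass through crossings $z_0,z_1,\dots,z_t$ with $t\geq 2$, always as the under-strand. These crossings are therefore distinct, and our path is embedded in $X$.

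Identify a thin neighborhood of the path with $[-1,t+1]\times[-1,1]$, so that $D$ meets it in the horizontal segment $[-1,t+1]\times\{0\}$ and in the over-strands
$$\beta_i=\{i\}\times[-1,1]\qquad(0\leq i\leq t),$$
with $z_i=(i,0)$. Each $\beta_i$ is labeled $0$ or $1$, and so is the part of the horizontal segment to the right of $z_t$. Perform the finger moves along
$$E_1=[1,t+\tfrac23]\times[-\tfrac23,\tfrac23]
\quad\mbox{and then}\quad
E_2=[0,t+\tfrac13]\times[-\tfrac13,\tfrac13],$$
with bases on $\beta_1$ and $\beta_0$, respectively. Both bases are labeled $\varepsilon$. Figure~\ref{fig41} shows an example.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[x=1.05cm,y=1.3cm,thick,font=\small,
over/.style={preaction={draw,white,line width=5pt}}]
\draw (-1,0)--(3.2,0);
\foreach \i in {0,1,2} {\draw[over] (\i,-1)--(\i,1);}
\node[above] at (0,1) {$0$};
\node[above] at (1,1) {$0$};
\node[above] at (2,1) {$1$};
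\node[above] at (-0.6,0) {$2$};
\node[above] at (0.5,0) {$-2$};
\node[below] at (0.5,0) {$e$};
\node[above] at (1.5,0) {$2$};
\node[above] at (2.7,0) {$0$};
\draw[->] (3.6,0)--(4.4,0);
\begin{scope}[xshift=6.1cm]
\draw (-1,0)--(3.3,0);
\draw[over] (2,-1)--(2,1);
\draw[over] (1,1)--(1,0.67)--(2.67,0.67)--(2.67,-0.67)--(1,-0.67)--(1,-1);
\draw[over] (0,1)--(0,0.33)--(2.33,0.33)--(2.33,-0.33)--(0,-0.33)--(0,-1);
\node[above] at (0,1) {$0$};
\node[above] at (1,1) {$0$};
\node[above] at (2,1) {$1$};
\node[above] at (-0.6,0) {$2$};
\node[above] at (3.05,0) {$0$};
\node at (1.68,0.5) {$-1$};
\node at (1.68,-0.5) {$-1$};
\end{scope}
\end{tikzpicture}
\caption{The case $t=2$, $u=-2$, $\varepsilon=0$.}
\label{fig41}
\end{center}
\end{figure}

The labels change as follows.
\begin{itemize}
\item[(a)]
In $E_1\cap E_2$, they are reflected twice about $\varepsilon$, and so they are restored. This applies in particular at $z_2,\dots,z_t$.
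\item[(b)]
In $E_2\setminus E_1$, the only old strand is $e$, whose label becomes $\rho_\varepsilon(u)$. The crossings $z_0$ and $z_1$ disappear, and $e$ merges with its two neighbors into one edge of height $H-1$.
\item[(c)]
In $E_1\setminus E_2$, there are only short pieces of $\beta_2,\dots,\beta_t$ and one short piece of the horizontal segment to the right of $z_t$. They had height $0$, so by (H2) they now have height at most $1$.
\end{itemize}
All the new crossings have over-label $\varepsilon$, and the boxes are untouched. The conditions of Lemma~\ref{lem41} still hold, and the number of edges of height at least $2$ has decreased.
\end{proof}


\section{Proof of Theorem~\ref{thm11}--Part III}\label{sec5}

It remains to remove the label $-1$. Here we return from integers to residues, and use the reflection $\rho_{1/2}(x)=1-x$ of $\Z/n\Z$.

\begin{proof}[Proof of {\rm Theorem~\ref{thm11}}]
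By Lemma~\ref{lem22}, it suffices to treat an admissible set $S$. Take the boxed diagram of Lemma~\ref{lem42}. The edges of height $1$ are those labeled $-1$ or $2$. By (H1), at each endpoint of such an edge the other three edges have height $0$. Hence the closed edges of height $1$ are mutually disjoint segments in the interior of $X$. Removing them and all the crossings from $X$ leaves a connected surface.

Since $\half\in S$, some box $B$ contains a point $y$ of $D$ which has color $\half$ and is not a crossing. Since $D\cap B$ is a tree, there is a path in $B$ from $y$ to $\partial B$ that meets $D$ only at $y$. By the preceding paragraph, we can extend this path within $X$ to an embedded tree $\Gamma$ such that
\begin{itemize}
\item[(i)] $\Gamma$ contains all the closed edges labeled $-1$, and
\item[(ii)] apart from these edges and $y$, the tree $\Gamma$ meets $D$ only transversally, at interior points of edges labeled $0$ or $1$.
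\end{itemize}

Let $E$ be a thin disk around $\Gamma$, based on a short segment of $D$ through $y$. In the interior of $E$, only the colors $0$, $1$, and $-1$ appear. The finger move along $E$ changes them into $1$, $0$, and $2$, respectively, and the finger itself has color $\half$.

Now every color outside the boxes belongs to $\{0,1,2,\half\}\subset S$, and the set of colors appearing in the boxes is still $S$. Therefore ${\rm Im}(C)=S$.
\end{proof}

\begin{proof}[Proof of {\rm Corollary~\ref{cor12}}]
(i) Theorem~\ref{thm11} and Lemma~\ref{lem22} give the upper bound. For an effective $n$-coloring with $k$ colors, Lemma~\ref{lem23} gives $n\leq 2^{k-1}$. The inequality is strict because $n\geq3$ is odd. Hence $k\geq\lfloor\log_2n\rfloor+2$.

(ii) Since $p$ divides $\det L$, the link has a non-constant $p$-coloring. By (i), it has one with $\lfloor\log_2p\rfloor+2$ colors, and multiplication by $r/p$ turns this into an $r$-coloring. Conversely, for a non-constant $r$-coloring with $k$ colors, the number $d>1$ of Lemma~\ref{lem23} divides both $r$ and $\det L$. Thus $p\leq d\leq 2^{k-1}$, and we conclude as in (i).
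\end{proof}

A virtual link can be drawn on a closed connected oriented surface, and Reidemeister moves on the surface preserve its type. So the same proofs give the following.

\begin{corollary}\label{cor51}
{\rm Theorem~\ref{thm11}} holds for virtual links, and {\rm Corollary~\ref{cor12}(i)} holds for virtual knots.
\hfill$\Box$
\end{corollary}

\begin{corollary}\label{cor52}
Let $S$ be admissible, and let $f(x)=ax+b$ with $a,b\in\Z/n\Z$ and $a$ invertible. Then {\rm Theorem~\ref{thm11}} holds with $f(S)$ in place of $S$. In particular, it holds for $n=11$ and each of the sets $\{0,4,6,7,8\}$ and $\{1,4,6,7,8\}$.
\end{corollary}

\begin{proof}
Compose the given coloring with $f^{-1}$, apply the theorem, and compose with $f$. For $n=11$, the map $7x+8$ sends $S_{11}$ onto $\{0,4,6,7,8\}$. The chain $0,1,2,-2,6,11$ shows that $\{0,1,2,6,9\}$ is admissible, and $9x+8$ sends this set onto $\{1,4,6,7,8\}$.
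\end{proof}


\section{A set of colors which is not always realized}\label{sec6}

The {\it palette graph} $G(S)$ of $S\subset\Z/p\Z$ has vertex set $S$, and has an edge $\{a|c|b\}$ joining distinct $a,b\in S$ whenever $a+b=2c$ with $c\in S$. The set of colors of a knot diagram has a connected palette graph \cite{NNS,NNS2}.

For $p=11$, the two sets in Corollary~\ref{cor52} are, up to affine maps, the only five-element sets with connected palette graph \cite{GJKLZ,NNS2}. Thus each such set is realized by each $11$-colorable knot. One may hope that the same holds for every prime $p$ and all sets of size $\lfloor\log_2p\rfloor+2$ with connected palette graph. This is false, so Theorem~\ref{thm11} needs some hypothesis on $S$ beyond these two conditions.

\begin{theorem}\label{thm61}
The set $S=\{0,2,4,5,8,11,22,39\}\subset\Z/73\Z$ satisfies the following.
\begin{itemize}
\item[{\rm (i)}]
$\#S=\lfloor\log_273\rfloor+2$, and $G(S)$ is connected.
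\item[{\rm (ii)}]
No $2$-bridge knot has a $73$-colored diagram with ${\rm Im}(C)=S$. In particular, the $73$-colorable torus knot $T(2,73)$ has none.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The doubles of the elements of $S$ are $0,4,8,10,16,22,44,5$ modulo $73$. A sum of two distinct elements of $S$ is at most $61$. Comparing these sums with the doubles, we find that the edges of $G(S)$ are exactly
$$\{0|2|4\},\ \{0|4|8\},\ \{2|5|8\},\ \{5|8|11\},\ \{0|11|22\},\ \{5|22|39\},\ \{0|39|5\}.$$
They form a tree on the eight vertices.

(ii) Assign involutions of the alternating group $A_5$ to the elements of $S$ by
$$\begin{array}{lll}
\varphi(0)=(12)(35), & \varphi(2)=\varphi(8)=(12)(34), & \varphi(4)=(12)(45),\\
\varphi(22)=(15)(34), & \varphi(5)=\varphi(11)=(13)(24), & \varphi(39)=(23)(45).
\end{array}$$
For each of the seven edges $\{a|c|b\}$, we have $\varphi(c)\varphi(a)\varphi(c)=\varphi(b)$.

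Suppose that a knot diagram has ${\rm Im}(C)=S$. Each crossing is monochromatic or corresponds to one of these edges. Hence $\varphi\circ C$ satisfies the Wirtinger relations, and defines a homomorphism from the knot group to $A_5$ sending meridians to involutions. Its image contains the $3$-cycle $\varphi(0)\varphi(8)$ and the $5$-cycle $\varphi(0)\varphi(5)$.

The group of a $2$-bridge knot is generated by two meridians, so the image would be dihedral. It would then contain an element of order $15$, and $A_5$ has no such element.
\end{proof}

We do not have a characterization of all the sets that are realized by every $p$-colorable knot; admissibility is only a sufficient condition.


\section{$n$-colorable ribbon $2$-knot}\label{sec7}

A $2$-knot in $\R^4$ is described by a diagram in $\R^3$, and its colorings assign elements of $\Z/n\Z$ to the sheets, with $a+b=2c$ along the double curves \cite{CS}. The numbers ${\rm C}_p$ and ${\rm C}_n^*$ are defined as before. We use the words ``over'' and ``under'' for the fourth coordinate, and ``top'' and ``bottom'' for positions in $\R^3$. Let $S$ and $c_0,\dots,c_m$ be as in Section~\ref{sec3}.

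A {\it piercing of type $(t,s)$} is a double circle along which a tube of color $t$ passes over a sheet of color $s$, cutting out of that sheet a small disk which meets nothing else. The small disk has color $2t-s$.

We use Satoh's presentation of ribbon $2$-knots \cite{Sat}. A virtual arc diagram $A$ determines a diagram of a ribbon $2$-knot by replacing $A$ with a tube capped at both ends. At a virtual crossing, the two tubes miss each other. At a classical crossing, the tube of the under-strand runs through the tube of the over-strand. It meets the wall in two circles, passing under the wall along one and forming a piercing along the other. Every ribbon $2$-knot arises in this way. Its type is unchanged by generalized Reidemeister moves on $A$. It is also unchanged when an end of $A$ is prolonged under a strand, since this only pushes a capped end through another tube. The colorings of $A$ and of the tube diagram correspond bijectively, and effectiveness is preserved.

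\begin{lemma}\label{lem71}
An effectively $n$-colorable ribbon $2$-knot is presented by a virtual arc having an $n$-coloring with image $S$.
\end{lemma}

\begin{proof}
Draw an effectively colored virtual arc for the $2$-knot on a surface $F$, and follow Sections~\ref{sec3}--\ref{sec5}, with the fingers avoiding the two endpoints. The only change is in Lemma~\ref{lem31}, where we also put a small box around each endpoint. Such a box has a single end. By (H1), covering the box repeatedly with $0$ and $1$ makes the label of this end $0$ or $1$. Each of these coverings amounts to Reidemeister moves followed by prolonging the arc under the finger, so it preserves the $2$-knot. No later finger passes over these two boxes, and the rest of the proof is unchanged.
\end{proof}

In the resulting tube diagram, only the small disks of the piercings can have colors outside $S$. We remove them by the following moves.

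Let $E\subset\R^3$ be a $3$-ball whose boundary contains a small disk $\alpha$ of a sheet of color $c$. Lift $E$ to $\R^4$ so that it meets the $2$-knot only in $\alpha$. Pushing $\alpha$ across the lifted ball is an isotopy, which we again call a finger move. The colors of the sheets lying under the lifted ball are reflected about $c$.

For $1\leq i\leq m$, let $T_i\subset S$ consist of $\half$ and the residues of $c_0,\dots,c_i$. A {\it gate of level $i$} is a ball in which the diagram consists of
\begin{itemize}
\item[(i)] a horizontal disk of color $c_\mu$ for some $\mu\leq i$, and
\item[(ii)] finitely many vertical tubes piercing it, whose set of colors is $T_i$.
\end{itemize}

Consider a piercing of type $(c_\nu,c_\mu)$ with $\nu,\mu\leq i$. Suppose that it is adjacent, on the outside of its tube, to a complementary region $R$ of the diagram which borders sheets of all the colors in $T_i$. Push thin fingers of these colors through $R$. Let them pierce the same sheet next to the given piercing, and end just behind it. In this way we {\it complete the piercing to a gate of level $i$}, and no double curve or new color appears outside the gate. Thin fingers do not disconnect $R$, so finitely many piercings can be completed to disjoint gates.

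\begin{lemma}\label{lem72}
The diagram can be deformed inside a gate so that all the colors in the gate belong to $S$.
\end{lemma}

\begin{proof}
We use induction on the level $i$ and, for fixed $i$, on the index $\mu$.

\underline{$\mu\geq 2$.}
Write $c_\mu=2c_j-c_l$ with $j,l<\mu$. Take a flat solid cylinder which is cut in half by the horizontal disk, and whose top and bottom faces are crossed by all the tubes. Join it by a thin solid neck to a tube of color $c_j$. Perform the finger move along the union, lifting the cylinder so that it lies over the horizontal disk but under the tubes.

The tubes keep their colors, and they now pierce three parallel sheets colored $c_j$, $c_l$, and $c_j$. These give three disjoint gates of level $i$ with smaller $\mu$, and all the colors outside them belong to $S$. The induction hypothesis applies.

\underline{$\mu\leq 1$.}
Let $s\in\{0,1\}$ be the color of the horizontal disk. We treat its piercings separately, according to the color $t$ of the tube.

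First let $t\in\{0,1,\half\}$. The small disk has its color in $\{0,1,2\}$ unless $(t,s)=(0,1)$. In that case, take a small ball around the small disk, join it by a neck to a tube of color $\half$, and perform the finger move over everything. Inside the small ball, the colors $0,1,-1$ become $1,0,2$. This finishes the proof when $i=1$.

Otherwise $t=c_\nu$ with $2\leq\nu\leq i$. Write $c_\nu=2c_j-c_l$ with $j,l<\nu$. Take a thin vertical solid cylinder $E$ enclosing a part of the tube around the piercing. Join it by a neck to a tube of color $c_j$, and perform the finger move over everything. Between the top and bottom faces of $E$, the enclosed tube now has color $c_l$ and passes under nothing. We can therefore lift its middle part over everything and push it sideways out of $E$. It then leaves $E$ through the side wall, pierces the horizontal disk outside $E$, and returns through the side wall.

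The original piercing has been replaced by four piercings, of types
$$(c_l,c_j),\quad (c_l,s),\quad (c_l,c_j),\quad (c_j,s),$$
the last of which is formed by the side wall of $E$. Apart from their small disks, all the colors involved belong to $S$. Each of the four is adjacent to one of the two main regions of the gate, on the top and bottom sides of the horizontal disk. Both regions border tubes of all the colors in $T_i$. So we can complete these piercings to disjoint gates of level $\nu-1<i$, and apply the induction hypothesis.
\end{proof}

\begin{theorem}\label{thm73}
Let $n\geq3$ be odd and let $S\subset\Z/n\Z$ be admissible, for example $S=S_n$. Then every effectively $n$-colorable ribbon $2$-knot has an $n$-colored diagram $(D,C)$ with ${\rm Im}(C)=S$.
\end{theorem}

\begin{proof}
Take the tube diagram of the colored virtual arc in Lemma~\ref{lem71}. Its unbounded region is adjacent to every piercing, and borders sheets of all the colors in $S=T_m$. Complete the piercings to disjoint gates of level $m$, and apply Lemma~\ref{lem72} to each of them. All the colors then belong to $S$, and each element of $S$ still appears outside the gates.
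\end{proof}

Combining this with Lemmas~\ref{lem22} and \ref{lem23}, we obtain the following extension of the results for $p=5,7,11$ in \cite{Sat2,Osh,NNS2}.

\begin{corollary}\label{cor74}
For every odd $n\geq 3$ and every effectively $n$-colorable ribbon $2$-knot $K$, we have ${\rm C}_n^*(K)=\lfloor\log_2n\rfloor+2$.
\hfill$\Box$
\end{corollary}

The ribbon hypothesis cannot be dropped: Satoh \cite{Sat2} found a $5$-colorable $2$-knot that requires all five colors.


\end{document}
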